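\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathbb A}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\cI{\mathcal I}
\def\cV{\mathcal V}
\def\cD{\mathcal D}
\def\cM{\mathcal M}
\def\fM{\mathfrak M}
\def\hV{\widehat{\mathcal V}}
\def\R{\mathsf R}
\def\DR{\mathrm{DR}}
\def\gr{\mathrm{gr}}

\begin{document}

\title[Generic systems and the Cayley--Bedregal hypersurface]{Generic systems and the spectral Hirzebruch--Milnor class of the Cayley--Bedregal hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a system $f_1=\dots=f_r=0$ one attaches the hypersurface
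$\sum_i\xi_if_i=0$. For an isolated complete intersection singularity,
Callejas-Bedregal, Caraballo, Morgado and Seade computed the Milnor
class of this hypersurface from the Milnor numbers of generic
subsystems. We prove such a formula for arbitrary singularities, and
for the finer spectral classes in $K$-theory. It applies to any section
of any vector bundle on a nonsingular quasi-projective variety, and to
any local complete intersection in such a variety. The classes of the
generic systems form a rational generating series whose numerator is,
up to an explicit term, the class of the hypersurface. At an isolated
singularity the Milnor numbers are replaced by Hodge spectra.

The proof uses an isomorphism of complexes of mixed Hodge modules: the
reduced specializations along the system and along the hypersurface are
Radon transforms of each other. This refines the comparison of their
Hirzebruch--Milnor classes to an identity on the singular locus, for
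each monodromy eigenvalue, without completeness or regularity. It also
shows that global generation suffices for the formula by the vanishing
cycles of a pencil, and it relates the classes of Dirks, Maxim and Olano
to those of the affine Cayley hypersurface.
\end{abstract}
\maketitle

\section*{Introduction}

The Milnor class of a local complete intersection compares the Chern
class that a smoothing would have with the Chern--Schwartz--MacPherson
class of the singular space. At an isolated singularity it reduces to
the Milnor number. Hirzebruch--Milnor classes make the same comparison
for the Hodge filtration \cite{BSY,MSS1}. Their spectral versions also
record the monodromy, and are global forms of the Hodge spectrum
\cite{MSS2,DMO}. All these classes are best understood for
hypersurfaces, where they are given by vanishing cycles
\cite{PP,MSS1,MSS2}.

Let $Z$ be the zero scheme of a section $s$ of a rank-$r$ vector bundle
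$E$ on a nonsingular complex variety $M$. The rule
$\hat s(x,[\xi])=\xi(s(x))$ defines a section of $\cO(1)$ on
$\PP(E^\vee)$, with zero scheme $X$. The passage from $Z$ to $X$ is the
\emph{Cayley--Bedregal reduction}; see \cite{CCMS} for its origin. For
regular $s$, Aluffi showed that the Milnor classes of $X$ and $Z$ have
the same image in $M$ \cite[Corollary~3.6]{Al1}.

Callejas-Bedregal, Caraballo, Morgado and Seade \cite{CCMS} proved two
further results. The first computes the Milnor class of $X$ before
push-forward, over an isolated complete intersection singularity $x$ of
corank $c$. It is the class
\begin{equation}\label{f:old}
\mu_0[pt]+\sum_{k=1}^{c-1}(-1)^k\mu_k(1+H)^{k-1}\cap[\PP^k]
\end{equation}
on $\PP^{c-1}$, where $H$ is the hyperplane class and $\mu_k$ is the
Milnor number of $r-k$ general linear combinations of the equations
\cite[Theorem~3.6]{CCMS}. The second says that, for $M$ complete and $s$
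regular, the Hirzebruch--Milnor classes of $X$ and $Z$ agree in
$H_*(M,\Q)[y]$ up to the factor $(-y)^{r-1}$ \cite[Theorem~4.4]{CCMS}.

Our main result extends \eqref{f:old} to arbitrary singularities and to
spectral classes. Put $N=E|_Z$, let $p:P=\PP(N^\vee)\to Z$ be the
projection, and write $\ell=[\cO(-1)]$. For each root of unity $\zeta$
we consider classes $\cM^\zeta(Z)$ and $\fM^\zeta=\cM^\zeta(X)$ in the
$K$-theory of coherent sheaves. Their sums over $\zeta$ lift the
Hirzebruch--Milnor classes. Choose a line bundle $A$ such that
$E^\vee\otimes A$ is globally generated, and let $Y_j$ be defined by $j$
general combinations of the equations with values in $A$. Then, on $P$,
\begin{equation}\label{f:intro}
\fM^\zeta=\lambda_y\bigl(N\otimes\cO(-1)\bigr)\sum_{j\geq1}
\frac{(1+y)\,z\,(yz-y)^{j-1}}{(1+yz)^{j+1}}\;p^*\cM^\zeta(Y_j),
\qquad z=[A]\ell
\end{equation}
(Theorem~\ref{t:main}). The sum is finite, and $s$ need not be regular.
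The formula also holds for every local complete intersection in a
quasi-projective $M$, although $X$ then exists only locally.

The theorem is in fact an identity of power series, of which
\eqref{f:intro} is one value. It shows that the class of $X$ on $P$ and
the classes of $Y_1,\dots,Y_r$ determine each other, given the motivic
Chern class of $Z$, and that they determine the classes of all the
$Y_j$. Proposition~\ref{p:onS} recovers $\fM^\zeta$ on the singular
locus of $X$ itself. At an isolated singularity we obtain \eqref{f:old}
with each $\mu_k$ replaced by a Hodge spectrum (Theorem~\ref{t:local}).
For singular loci of positive dimension the formula appears to be new
even for Chern classes (Corollary~\ref{c:chern}).

The comparison theorem is strengthened along the way. We show that the
reduced Verdier specializations along $Z$ and $X$ correspond under two
Radon transforms which are inverse up to a twist
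(Theorem~\ref{t:radon}). It follows that
\[
p_*\fM^\zeta=(-y)^{r-1}\cM^\zeta(Z)
\]
on the singular locus, for each $\zeta$ and with no hypothesis on $M$,
$E$ or $s$ (Theorem~\ref{t:comparison}). This answers three questions
raised in \cite{CCMS}. Global generation can replace very ampleness in
\cite[Theorem~4.8]{CCMS} (Theorem~\ref{t:pencil}). The local comparison
of mixed Hodge structures holds in every corank (Theorem~\ref{t:local}).
Finally, we obtain the relation with the specialization classes of
Dirks, Maxim and Olano, also asked for in \cite[Remark~1.2]{DMO}
(Subsection~\ref{ss:affine}).

Several ideas come from earlier work. Localizing Milnor classes by
specialization is due to Sch\"urmann \cite{Sc1} for Chern classes, and
to \cite{DMO} for Hirzebruch classes. For global functions $f_i$, Dirks
\cite{D1,D2} identified the vanishing cycles of $\sum\xi_if_i$ with the
Fourier--Laplace transform of the specialization. The effect of that
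transform on graded de Rham complexes is the obstacle noted in
\cite{DMO}. Theorem~\ref{t:radon} is a Radon counterpart of his result,
in the spirit of Brylinski \cite{Br}, and one of its two directions
involves only a smooth pull-back and a proper push-forward. Recovering a
class from its linear sections, as in Lemma~\ref{l:equal}, is the method
of \cite{CCMS}. The generating series is modelled on Aluffi's Segre zeta
function \cite{Al2}. We work throughout in the algebraic category, and
do not address the global analytic statements of \cite{CCMS}.

\section{Spectral Hirzebruch--Milnor classes}

Schemes are separated and of finite type over $\C$. Let $G_0(Y)$ be the
Grothendieck group of coherent sheaves on $Y$, and put
\[
G(Y)=G_0(Y)\otimes\Z[y^{\pm1},(1+y)^{-1}].
\]
This group contains $G_0(Y)[y^{\pm1}]$, so no integral information is
lost. For a vector bundle $F$ write $\lambda_y(F)=\sum_i[\wedge^iF]y^i$.
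Virtual bundles of rank zero lower the dimension of supports, hence act
nilpotently on $G(Y)$. In particular $\lambda_y(F)$ acts invertibly.
Pull-back to a vector bundle, or to a torsor under one, is an
isomorphism on $G$. We omit direct images by closed embeddings from the
notation.

\subsection{Classes of mixed Hodge modules}

A \emph{complex} on $Y$ is an object of $D^b\mathrm{MHM}(Y)$ with an
automorphism $T$ of finite order. The constant complex $\Q_Y$ is
unshifted and has $T=\mathrm{id}$. Put $K\langle i\rangle=K(-i)[-2i]$.
Nearby and vanishing cycles are normalized by the triangle
$K|_{t=0}\to\psi_tK\to\varphi_tK$, and on them $T$ is the semisimple
part of the monodromy. We use Saito's six operations, with base change
and duality, and the commutation of $\varphi_t$ with projective direct
images and smooth inverse images \cite{Sa2}. A morphism is invertible
if the underlying morphism of constructible complexes is.

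For a root of unity $\zeta$, the $\zeta$-eigenspace of $T$ on the graded
de Rham complex defines
\[
\DR^\zeta(K)=\sum_{i,k}(-1)^i
\bigl[\mathcal H^i\gr^F_{-k}\mathrm{dR}(K)_\zeta\bigr](-y)^k\in G(Y).
\]
The family of these classes is equivalent to the spectral class of
\cite[\S1.3]{MSS2}. Each $\DR^\zeta$ is additive, commutes with proper
push-forward, and satisfies
$\DR^\zeta(K\langle i\rangle)=(-y)^i\DR^\zeta(K)$. The class
$\DR^\zeta(\Q_Y)$ is the motivic Chern class $mC_y(Y)$ of \cite{BSY} if
$\zeta=1$, and is zero otherwise. We need the following standard
properties for each eigenvalue.

\begin{lemma}\label{l:rules}
\begin{enumerate}
\item If $f:Y'\to Y$ is smooth, then
$\DR^\zeta(f^*K)=\lambda_y(\Omega_f)f^*\DR^\zeta(K)$.
\item Let $i:W'\hookrightarrow W$ be a closed embedding of nonsingular
varieties, with conormal bundle $F$. Let $K$ be supported on a closed
subset $Y\subset W$. If $W'$ is transverse to a Whitney stratification
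adapted to $K$, then
\[
\DR^\zeta(i^*K)=\lambda_y(F)^{-1}\,i^!\DR^\zeta(K)
\quad\text{in }G(Y\cap W'),
\]
where $i^!$ is the Gysin map.
\item Let $\cD\subset W\times\A^1$ be closed. Take a Whitney
stratification adapted to $\cD$ and to $W\times\{0\}$. If $W'$ is
transverse in $W$ to the strata contained in $W\times\{0\}$, then
$i^*\varphi_t\Q_\cD\simeq\varphi_t\Q_{\cD\cap(W'\times\A^1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a single mixed Hodge module on a nonsingular $W$, supported
on $Y$, with filtered left $D$-module $(\mathcal K,F_\bullet)$. Summing
the terms of the de Rham complex gives, as in \cite[(1.2.6)]{MSS2},
\[
\DR^\zeta(K)=(-1)^{\dim W}\lambda_y(\Omega_W)
\sum_k[\gr^F_k\mathcal K_\zeta](-y)^{-k}
\]
in $G_0(Y)((y^{-1}))\supset G(Y)$. A smooth or non-characteristic
inverse image of $K$, shifted by the relative dimension, is a mixed
Hodge module whose filtered $D$-module is the $\cO$-module pull-back
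\cite[Lemma~2.25]{Sa2}. No higher Tor occurs, since $\gr^F\mathcal K$ is
Cohen--Macaulay \cite[Lemme~5.1.13]{Sa1}. Both facts pass to the direct
summand $\mathcal K_\zeta$. This proves (2), and (1) for nonsingular $Y$.
By resolution and induction on the support, the class of any complex is
a sum of proper direct images from nonsingular varieties. Base change
then gives (1) in general.

For (3), apply $\varphi_t$ to
$\Q_\cD\to\Q_{\cD\cap(W'\times\A^1)}$ and restrict to $W'$. The resulting
morphism is invertible on constructible complexes by transversality
\cite[Lemma~4.3.4]{Sc2}; see also \cite{DMST}.
\end{proof}

If $K$ is a complex on a vector bundle $\pi:N\to B$, define
$d^\zeta(K)\in G(B)$ by
\[
\DR^\zeta(K)=\pi^*d^\zeta(K).
\]
When $K$ is supported over a closed subset of $B$, we may take that
subset as the base.

\subsection{Specialization and the localized class}

From now on $M$ is a nonsingular variety of dimension $n$, and
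$Z\subset M$ is a closed subscheme with ideal $\cI$. We fix a vector
bundle $\pi:N\to Z$ of rank $r\geq1$ and a surjection
$N^\vee\to\cI/\cI^2$. There are two main cases:
\begin{itemize}
\item $Z=Z(s)$ for any section $s$ of a bundle $E$ on $M$, and $N=E|_Z$;
\item $Z$ is a local complete intersection, and $N$ is its normal bundle.
\end{itemize}
Locally on $M$ we are always in the first case. Indeed, lifts to $\cI$
of the images of a frame of $N^\vee$ generate $\cI$, by Nakayama's lemma.

Let $p:P=\PP(N^\vee)\to Z$ be the bundle of lines in $N^\vee$. Let
$S\subset P$ be the closed set of lines killed by
$N^\vee\to\cI/\cI^2\to\Omega_M|_Z$, and put $\Sigma=p(S)$. In the second
case $\Sigma=\operatorname{Sing}Z$. In the first case $S$ is the locus
in $\PP(E^\vee)$ where $\hat s$ and $d\hat s$ vanish, as one sees by
differentiating $\sum\xi_if_i$.

Let $t:\mathrm{Def}\to\A^1$ be the deformation of $M$ to the normal cone
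$C\subset N$ of $Z$. The Verdier specialization is
$\mathrm{Sp}=\psi_t\Q_{\mathrm{Def}}$. The natural morphism
$\Q_N\to\Q_C\to\mathrm{Sp}$ takes values in the summand on which $T=1$.

\begin{definition}\label{d:class}
The \emph{reduced specialization} is the complex
$\cV=\cV(Z)=\operatorname{Cone}(\Q_N\to\mathrm{Sp})$ on $N$, the cone
being formed in that summand. We put
\[
\cM^\zeta(Z)=\lambda_y(N^\vee)^{-1}d^\zeta(\cV).
\]
\end{definition}

The complex $\mathrm{Sp}$ is monodromic and restricts to $\Q_Z$ on the
zero section. Moreover, the direct image by $\pi$ of a monodromic
complex is its restriction to the zero section \cite[\S\S6, 8]{Ve}. Hence
\begin{equation}\label{f:acyclic}
\cV|_Z=0,\qquad\pi_*\cV=0.
\end{equation}
For a section $s$ of $E$, put
$\cD(s)=\{(x,v,t)\in E\times\A^1:s(x)=tv\}$. This is the union of
$\mathrm{Def}$ and the special fibre $E|_Z$. Thus
\begin{equation}\label{f:D}
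\cV=\varphi_t\Q_{\cD(s)}.
\end{equation}
The function $t$ on $\cD(s)$ is smooth over the points of $Z$ where $ds$
is surjective. So $\cV$ is always supported over $\Sigma$, and we regard
$\cM^\zeta(Z)$ as an element of $G(\Sigma)$.

\begin{proposition}\label{p:virtual}
Define $\cO^{\rm vir}\in G_0(Z)$ by $\pi^*\cO^{\rm vir}=[\cO_C]$. Then
\[
\sum_\zeta\cM^\zeta(Z)=
\frac{\lambda_y(\Omega_M|_Z)}{\lambda_y(N^\vee)}\,\cO^{\rm vir}-mC_y(Z)
\quad\text{in }G(Z).
\]
\end{proposition}

\begin{proof}
Write $\DR=\sum_\zeta\DR^\zeta$, and let $i^!:G(\mathrm{Def})\to G(C)$ be
the Gysin map. Sch\"urmann's specialization theorem gives
$(1+y)\DR(\psi_tK)=i^!\DR(K)$ \cite[Theorem~1.1]{Sc4}; see also
\cite[Proposition~3.3]{MSS1}. The classes $\DR(\Q_{\mathrm{Def}})$ and
$(1+y)\lambda_y(\Omega_M)[\cO_{\mathrm{Def}}]$ agree on
$\{t\neq0\}=M\times\C^*$. Their difference comes from the principal
divisor $C$, so it is killed by $i^!$. Hence
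$\DR(\mathrm{Sp})=\lambda_y(\Omega_M)[\cO_C]$. It remains to subtract
$\DR(\Q_N)=\lambda_y(N^\vee)\pi^*mC_y(Z)$.
\end{proof}

Let $\tau$ be the Todd class transformation followed by multiplication
by $(1+y)^{-k}$ in dimension $k$. For a local complete intersection
$\cO^{\rm vir}=[\cO_Z]$, and $\tau$ sends the right-hand side above to
$T^{\rm vir}_{y*}(Z)-T_{y*}(Z)$ \cite[\S1.1]{MSS2}. This is the
Hirzebruch--Milnor class considered in \cite{CCMS}.

\section{The comparison isomorphism}

\subsection{Two Radon transforms}

We begin with the sheaf form of \cite[Lemma~4.3]{CCMS}.

\begin{lemma}\label{l:cayley}
Let $s$ be a section of a rank-$r$ bundle on any scheme $Y$, and let
$q:Z(\hat s)\to Y$ be the projection. There is a distinguished triangle
\[
\bigoplus_{i=0}^{r-2}\Q_Y\langle i\rangle\longrightarrow
q_*\Q_{Z(\hat s)}\longrightarrow\Q_{Z(s)}\langle r-1\rangle
\xrightarrow{+1}.
\]
\end{lemma}

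\begin{proof}
The first arrow is given by the powers of $c_1(\cO(1))$. The map $q$ is
a $\PP^{r-2}$-bundle away from $Z(s)$ and a $\PP^{r-1}$-bundle over
$Z(s)$. By proper base change and the projective bundle theorem, the
cone of the arrow vanishes away from $Z(s)$ and restricts to
$\Q_{Z(s)}\langle r-1\rangle$ on $Z(s)$.
\end{proof}

Let $\pi:N\to B$ be any vector bundle of rank $r\geq1$, and let
$p:P=\PP(N^\vee)\to B$. Write $\varpi:L\to P$ for the total space of
$\cO(1)$, and $\ell=[\cO(-1)]$. Projection and evaluation give maps
\[
N\xleftarrow{\ a\ }J=N\times_BP\xrightarrow{\ e\ }L .
\]
Here $a$ is a $\PP^{r-1}$-bundle and $e$ is an $\A^{r-1}$-bundle. Put
\[
\R=e_*a^*,\qquad\R^\vee=a_*e^*.
\]
Both functors commute with smooth base change on $B$, and with extension
by zero from a closed subset of $B$. Smooth base change also gives
$\varpi_*\R K=p^*\pi_*K$.

\begin{lemma}\label{l:inversion}
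Let $K$ and $K'$ be complexes on $N$ and $L$ with $\pi_*K=0$ and
$\varpi_*K'=0$. There are natural isomorphisms
\[
\R^\vee\R K\simeq K\langle r-1\rangle,\qquad
\R\R^\vee K'\simeq K'\langle r-1\rangle.
\]
\end{lemma}

\begin{proof}
The maps $a$ and $e$ are smooth of relative dimension $r-1$, and $a$ is
proper. By duality it suffices to prove the same statements for
$\R_!=e_!a^*$, assuming $\pi_!K=0$ and $\varpi_!K'=0$.

Base change and the projection formula give
\[
\R^\vee\R_!K=\mathrm{pr}_{2!}(\mathrm{pr}_1^*K\otimes q_*\Q),
\qquad q:J\times_LJ\to N\times_BN.
\]
The space $J\times_LJ$ has equation $\xi(v_1-v_2)=0$. Apply
Lemma~\ref{l:cayley} to the section $v_1-v_2$, whose zero scheme is the
diagonal. The constant terms contribute twists of $\pi^*\pi_!K=0$. The
diagonal contributes $K\langle r-1\rangle$.

Similarly $\R_!\R^\vee K'=e_{2!}e_1^*K'$, where
$e_1,e_2:N\times_BP\times_BP\to L$ are the two evaluations. The closed
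subset $[\xi_1]=[\xi_2]$ contributes $e_!e^*K'=K'\langle r-1\rangle$.
Consider its complement, which is empty if $r=1$. There a fibre of $e_2$
lying over $[\xi_2]\in P_b$ is mapped by $e_1$ onto
$\varpi^{-1}(P_b\setminus\{[\xi_2]\})$, as an $\A^{r-2}$-bundle. The
stalks of the contribution of the complement are therefore shifts of
$R\Gamma_c(P_b\setminus\{[\xi_2]\},\varpi_!K')=0$.

Being natural, the two isomorphisms commute with $T$.
\end{proof}

The relative cotangent bundle of $e$ is the pull-back of
$p^*N^\vee/\cO(-1)$. Lemma~\ref{l:rules}(1), proper push-forward by $a$
and flat base change give, for every complex $K'$ on $L$,
\begin{equation}\label{f:push}
\frac{d^\zeta(\R^\vee K')}{\lambda_y(N^\vee)}
=p_*\Bigl(\frac{d^\zeta(K')}{1+y\ell}\Bigr).
\end{equation}

\subsection{The comparison}

We return to $Z\subset M$, and put $\hV=\R\cV$.

\begin{theorem}\label{t:radon}
The complex $\hV$ is supported over $S$, and
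$\R^\vee\hV\simeq\cV\langle r-1\rangle$. If $Z=Z(s)$ and $X=Z(\hat s)$,
then
\[
\hV\simeq\cV(X)\simeq\jmath_!\,\varphi_g\Q_{E^\vee\setminus0}.
\]
Here $g(x,\xi)=\xi(s(x))$, and $\jmath$ identifies $E^\vee\setminus0$
with the complement of the zero section in $\cO_{\PP(E^\vee)}(1)$, by
sending $\xi$ to the linear form $w$ on $\C\xi$ with $w(\xi)=1$.
\end{theorem}

\begin{proof}
The first isomorphism follows from \eqref{f:acyclic} and
Lemma~\ref{l:inversion}.

Suppose that $Z=Z(s)$, and use the transforms of the bundle $E\to M$.
On $E\times\A^1$, the section $s-tv$ of the pull-back of $E$ has zero
scheme $\cD(s)$. Its associated hypersurface $\xi(s)=t\,\xi(v)$ is the
inverse image of $\cD(\hat s)$ under $e\times\mathrm{id}$.
Lemma~\ref{l:cayley} gives a triangle
\[
\bigoplus_{i=0}^{r-2}\Q_{E\times\A^1}\langle i\rangle\longrightarrow
(a\times\mathrm{id})_*(e\times\mathrm{id})^*\Q_{\cD(\hat s)}
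\longrightarrow\Q_{\cD(s)}\langle r-1\rangle\xrightarrow{+1}.
\]
The functor $\varphi_t$ kills the first term and commutes with the two
functors in the second. By \eqref{f:D} we get
$\R^\vee\cV(X)\simeq\cV\langle r-1\rangle$. Now $\varpi_*\cV(X)=0$, by
\eqref{f:acyclic} for $X$. Applying $\R$ and Lemma~\ref{l:inversion}
gives $\cV(X)\simeq\hV$.

The complex $\cV(X)$ vanishes on the zero section, again by
\eqref{f:acyclic}. Away from it, $\cD(\hat s)$ is the graph of
$\hat s/w=g$. This gives the last isomorphism. Finally $\cV(X)$ is
supported over $S$. The assertion on supports is local on $M$, so it
holds in general.
\end{proof}

We define the \emph{Cayley--Bedregal class} of $Z$ by
\begin{equation}\label{f:def}
\fM^\zeta=(1+y\ell)^{-1}d^\zeta(\hV)\in G(S).
\end{equation}

\begin{theorem}\label{t:comparison}
For every $\zeta$,
\[
p_*\fM^\zeta=(-y)^{r-1}\cM^\zeta(Z)\quad\text{in }G(\Sigma).
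\]
If $Z=Z(s)$, then $\fM^\zeta=\cM^\zeta(X)$.
\end{theorem}

\begin{proof}
Apply \eqref{f:push} to $\hV$ over the base $\Sigma$, and use
Theorem~\ref{t:radon}.
\end{proof}

Summing over $\zeta$, pushing forward to $M$ and applying $\tau$ recovers
the comparison of Hirzebruch--Milnor classes in \cite[Theorem~4.4]{CCMS}.

\subsection{Vanishing cycles of a pencil}

Theorems~\ref{t:radon} and~\ref{t:comparison} compute $\cM^\zeta(Z(s))$
from the single function $g$, for every bundle $E$. When $E$ has enough
sections, a function on an open subset of $\PP(E^\vee)$ suffices.

\begin{theorem}\label{t:pencil}
Let $Z=Z(s)$, and let $s'$ be a general member of a finite-dimensional
space of sections generating $E$ at the points of $\Sigma$. Put
$h=\hat s/\hat s'$, let $\jmath:S\setminus Z(\hat s')\hookrightarrow S$,
and let $\mathcal Z=\{s=ts'\}\subset M\times\A^1$. Then
\[
p_*\jmath_!\,\varphi_h\Q\simeq(\varphi_t\Q_{\mathcal Z})\langle r-1\rangle,
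\]
and
\[
\fM^\zeta=\DR^\zeta(\jmath_!\,\varphi_h\Q),\qquad
\cM^\zeta(Z)=\DR^\zeta(\varphi_t\Q_{\mathcal Z}).
\]
\end{theorem}

\begin{proof}
All these complexes are supported over $\Sigma$. We may thus shrink $M$
so that the sections generate $E$, and hence $\cO(1)$. By generic
smoothness, the graphs of $s'$ and $\hat s'$ are transverse to any
stratifications of the total spaces fixed in advance.
Lemma~\ref{l:rules}(3) gives
\[
s'^*\cV\simeq\varphi_t\Q_{\mathcal Z},\qquad
\hat s'^*\hV\simeq\varphi_t\Q_{\{\hat s=t\hat s'\}}.
\]
The second complex vanishes on $Z(\hat s')$, because $\hV$ vanishes on
the zero section. Elsewhere it is $\varphi_h\Q$, so it equals
$\jmath_!\varphi_h\Q$. Proper base change gives
$s'^*\R^\vee\hV=p_*\hat s'^*\hV$, and the isomorphism follows from
Theorem~\ref{t:radon}.

The two graphs have conormal bundles $E^\vee$ and $\cO(-1)$, and the
Gysin map of a section is inverse to pull-back. The formulas for the
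classes are therefore Lemma~\ref{l:rules}(2).
\end{proof}

\section{A closed formula through generic systems}

A \emph{system of equations} for $(Z,N)$ consists of a line bundle $A$
on $M$, a vector space $V$ of finite dimension $m$, and surjections
\[
V\otimes A^{-1}\to\cI,\qquad V\otimes A^{-1}|_Z\to N^\vee
\]
which induce the same map to $\cI/\cI^2$. For a local complete
intersection, any space of sections generating $\cI\otimes A$ is a
system. For $Z(s)$, so is any space generating $E^\vee\otimes A$. Systems
always exist when $M$ is quasi-projective: take sections generating a
twist of the coherent sheaf $\cI\times_{\cI/\cI^2}N^\vee$.

For $j\geq1$, let $Y_j$ be the zero scheme of the section of
$A^{\oplus j}$ given by $j$ general elements of $V$. Its class
$\cM^\zeta(Y_j)$ is formed with the bundle $A^{\oplus j}$. By Bertini's
theorem this section is transverse to zero outside $Z$, so the class
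lives on $Z$. If $Z$ has codimension $r$, then $Y_1,\dots,Y_r$ are
complete intersections. Adding to $V$ a summand on which both maps
vanish does not change the $Y_j$. We put
\[
w_j(z)=\frac{(1+y)\,z\,(yz-y)^{j-1}}{(1+yz)^{j+1}}.
\]

\subsection{Equations of the same degree}

\begin{lemma}\label{l:equal}
Suppose that $N=V^\vee\otimes A|_Z$, so that $P=Z\times\PP(V)$ and
$z=[A]\ell$ is the class of $\cO_{\PP(V)}(-1)$. Then the classes
$\cM^\zeta(Y_j)$ with $j\leq m$ live on $\Sigma$, and
\[
\fM^\zeta=(1+yz)^m\sum_{j=1}^mw_j(z)\,p^*\cM^\zeta(Y_j)
\quad\text{in }G(\Sigma\times\PP(V)).
\]
\end{lemma}

\begin{proof}
Here $Z$ is the zero scheme of a section of $V^\vee\otimes A$, with
hypersurface $X\subset M\times\PP(V)$. Let $V_j\subset V$ be a general
subspace of dimension $j$. The hypersurface of $Y_j$ is
$X_j=X\cap(M\times\PP(V_j))$. By Kleiman's theorem \cite{Kl} the slice is
transverse to $X\setminus S$. So the set $S$ of $Y_j$ is contained in
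that of $Z$, which gives the first assertion.

By the same theorem, the inverse image of the slice in the total space
of $\cO(1)$ is transverse to any fixed stratification. Its conormal
bundle is $\cO_{\PP(V)}(-1)^{\oplus(m-j)}$. Lemma~\ref{l:rules}(3) shows
that $\cV(X_j)$ is the restriction of $\cV(X)$. Lemma~\ref{l:rules}(2)
and the Koszul resolution of the slice then give
\[
\cM^\zeta(X_j)=\theta^{m-j}\,\fM^\zeta,\qquad\theta=\frac{1-z}{1+yz}.
\]
By Theorem~\ref{t:comparison} for $Y_j$,
\begin{equation}\label{f:moments}
p_*\bigl(\theta^{m-j}\,\fM^\zeta\bigr)=(-y)^{j-1}\cM^\zeta(Y_j),
\qquad1\leq j\leq m.
\end{equation}

Put $b_j=(1+y)z(1-z)^{j-1}(1+yz)^{m-j-1}$. We claim that
$\chi(\PP(V),\theta^{m-i}b_j)=\delta_{ij}$ for $1\leq i,j\leq m$. Indeed,
\[
\theta^{m-i}b_j=(1+y)\,z\,(1+yz)^{i-j-1}(1-z)^{m-1-(i-j)}.
\]
For $i<j$ this is zero, since $(1-z)^m=0$. For $i=j$ it is the class of
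a point. For $i>j$ it is a combination of the sheaves
$\cO_{\PP^{i-j}}(-k)$ with $1\leq k\leq i-j$, which have no cohomology.

The $b_j$ therefore form a basis of the free module $G(\PP(V))$. By the
projective bundle theorem $\fM^\zeta=\sum_jb_j\,p^*\gamma_j$ for unique
$\gamma_j\in G(\Sigma)$, and \eqref{f:moments} gives
$\gamma_j=(-y)^{j-1}\cM^\zeta(Y_j)$.
\end{proof}

\subsection{Change of bundle}\label{ss:change}

Fix $\zeta$, and let $\pi:N\to B$ again be any bundle of rank $r$. The
projective bundle theorem reads
\[
G(P)=G(B)[u^{\pm1}]\big/\lambda_{-u}(N),\qquad u\mapsto\ell .
\]
For a complex $K$ on $N$ there is thus a unique polynomial
\[
\Pi_{N,K}(u)=\sum_{i=1}^r\gamma_iu^i,\quad\gamma_i\in G(B),
\qquad\text{with}\qquad\Pi_{N,K}(\ell)=d^\zeta(\R K).
\]
The range $1\leq i\leq r$ of the exponents is essential in the next two
lemmas.

\begin{lemma}\label{l:value}
If $\pi_*K=0$, then
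$\Pi_{N,K}(-1/y)=(-1)^ry^{-1}[\det N]\,d^\zeta(K)$.
\end{lemma}

\begin{proof}
Put $u_0=-1/y$ and $\kappa(\gamma)=p_*(y\ell(1+y\ell)^{-1}p^*\gamma)$.
Let $\Pi$ be any polynomial with exponents in $[1,r]$. Then
$\Pi(u)+yu\,\Pi(u_0)$ vanishes at $u_0$, so it is $1+yu$ times a
polynomial with exponents in $[1,r-1]$. Since $p_*\ell^i=0$ for
$1\leq i\leq r-1$, we obtain
\begin{equation}\label{f:residue}
p_*\Bigl(\frac{\Pi(\ell)}{1+y\ell}\Bigr)=-\kappa\bigl(\Pi(u_0)\bigr).
\end{equation}
Take first $\Pi=(1-\lambda_{-u}(N))\gamma$, for which
$\Pi(\ell)=p^*\gamma$. The left side is $\gamma-\kappa(\gamma)$ and the
right side is $\kappa(\lambda_{1/y}(N)\gamma)-\kappa(\gamma)$. Hence
$\kappa$ is multiplication by
\[
\lambda_{1/y}(N)^{-1}=y^r[\det N]^{-1}\lambda_y(N^\vee)^{-1}.
\]
Take next $\Pi=\Pi_{N,K}$. By \eqref{f:push} and
Lemma~\ref{l:inversion}, the left side of \eqref{f:residue} is
$(-y)^{r-1}\lambda_y(N^\vee)^{-1}d^\zeta(K)$. The result follows.
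\end{proof}

Let $N\subset N'$ be a subbundle with quotient $F$, and use primes for
the objects attached to $N'$. Restriction of covectors defines
\[
\rho:P^\circ=P'\setminus\PP(F^\vee)\longrightarrow P.
\]
This is a torsor under $F^\vee\otimes\cO(1)$, and $\rho^*\cO(1)=\cO(1)$.
The evaluation $N\times_BP^\circ\to L'|_{P^\circ}$ is the base change of
$e$ by $\rho$. Hence, for every complex $K$ on $N$, the restriction of
$\R'K$ over $P^\circ$ is the pull-back of $\R K$. By
Lemma~\ref{l:rules}(1),
\begin{equation}\label{f:open}
d^\zeta(\R'K)|_{P^\circ}=\lambda_{y\ell}(F)\,\rho^*d^\zeta(\R K).
\end{equation}

\begin{lemma}\label{l:stable}
If $\pi_*K=0$, then $\Pi_{N',K}=\lambda_{yu}(F)\,\Pi_{N,K}$.
\end{lemma}

\begin{proof}
Let $f$ be the projection of the flag bundle of $F$. Base change by $f$
applies the injective operator $\lambda_y(\Omega_f)f^*$ to both
polynomials. By induction along the flag we may thus assume that $F$ is a
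line bundle.

The polynomial $\Delta=\Pi_{N',K}-(1+yu[F])\Pi_{N,K}$ has exponents in
$[1,r+1]$. By \eqref{f:open} and the injectivity of $\rho^*$, we have
$\Delta(\ell)=0$ in $G(P)$. The leading coefficient of $\lambda_{-u}(N)$
is invertible, so $\Delta=u\lambda_{-u}(N)\delta$ for some
$\delta\in G(B)$.

Regarding $K$ as a complex on $N'$ multiplies $d^\zeta(K)$ by
$1-[F]^{-1}$. Lemma~\ref{l:value}, for $N$ and for $N'$, gives
\[
\Pi_{N',K}(-1/y)=(1-[F])\,\Pi_{N,K}(-1/y).
\]
Thus $\Delta(-1/y)=0$. Since $\lambda_{1/y}(N)$ is invertible,
$\delta=0$.
\end{proof}

We need one example. Let $U_N$ be the extension by zero of
$\Q_{N\setminus0}$, so that $\pi_*U_N=0$. The functor $\R$ sends $\Q_N$
to $\Q_L$, and the constant complex on the zero section of $N$ to that on
the zero section of $L$. The Euler sequence gives
$(1+y)\lambda_y(\Omega_p)=\lambda_{y\ell}(N)$. Therefore
\[
d^\zeta(\R U_N)=\bigl((1+y\ell)-(1-\ell)\bigr)\DR^\zeta(\Q_P)
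=\ell\,\lambda_{y\ell}(N)\,p^*\DR^\zeta(\Q_B).
\]
Cancelling the term of degree $r+1$, we find
\begin{equation}\label{f:constant}
\Pi_{N,U_N}=u\bigl(\lambda_{yu}(N)-(-y)^r\lambda_{-u}(N)\bigr)\DR^\zeta(\Q_B).
\end{equation}

\subsection{Arbitrary singularities}

Write $\Pi^\zeta=\Pi_{N,\cV}$. By \eqref{f:def}, this is the polynomial
with exponents in $[1,r]$ and coefficients in $G(Z)$ which represents
$(1+y\ell)\fM^\zeta$ on $P$.

\begin{theorem}[Generic systems]\label{t:main}
Let $(A,V)$ be any system of equations for $(Z,N)$. Let $z$ be a
variable and $u=[A]^{-1}z$. Then, in $G(Z)[[z-1]]$,
\begin{equation}\label{f:series}
\sum_{j\geq1}w_j(z)\,\cM^\zeta(Y_j)=
\frac{\Pi^\zeta(u)-(-y)^ru\,\lambda_{-u}(N)\,\DR^\zeta(\Q_Z)}
{(1+yu)\,\lambda_{yu}(N)}.
\end{equation}
Consequently:
\begin{enumerate}
\item In $G(P)$ one has the finite sum
\begin{equation}\label{f:main}
\fM^\zeta=\lambda_{y\ell}(N)\sum_{j\geq1}w_j([A]\ell)\,p^*\cM^\zeta(Y_j).
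\end{equation}
\item The class $\fM^\zeta\in G(P)$ and the $r$ classes
$\cM^\zeta(Y_1),\dots,\cM^\zeta(Y_r)\in G(Z)$ determine each other,
and they determine every $\cM^\zeta(Y_j)$. For $\zeta=1$, the class
$mC_y(Z)$ is taken as given.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\varepsilon=\DR^\zeta(\Q_Z)$. The system embeds $N$ in
$N'=V^\vee\otimes A|_Z$, with quotient $F$. Let $\cV'$ and $\Pi'$ be
attached to $(Z,N')$. The specialization $\mathrm{Sp}$ does not depend
on the bundle, so in the Grothendieck group of complexes on $N'$
\begin{equation}\label{f:difference}
[\cV']=[\cV]+[\Q_N]-[\Q_{N'}]=[\cV]+[U_N]-[U_{N'}].
\end{equation}
Apply Lemma~\ref{l:stable} to $\cV$ and to $U_N$, and use
\eqref{f:constant} for $N$ and $N'$. Since
$\lambda_{yu}(F)\lambda_{yu}(N)=\lambda_{yu}(N')$, two terms cancel and
we are left with
\begin{equation}\label{f:two}
\Pi'-(-y)^mu\,\lambda_{-u}(N')\,\varepsilon
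=\lambda_{yu}(F)\bigl(\Pi^\zeta-(-y)^ru\,\lambda_{-u}(N)\,\varepsilon\bigr).
\end{equation}
Now $\lambda_{-u}(N')=(1-z)^m$ and $\lambda_{yu}(N')=(1+yz)^m$. Modulo
$(z-1)^m$, that is, in $G(P')$, Lemma~\ref{l:equal} shows that the left
side of \eqref{f:two} equals
\[
(1+yu)(1+yz)^m\sum_{j=1}^mw_j(z)\,\cM^\zeta(Y_j).
\]
The factor in front of the sum is invertible, and $w_j$ is a unit times
$(z-1)^{j-1}$. This proves \eqref{f:series} modulo $(z-1)^m$. Adding
trivial summands to $V$ makes $m$ arbitrarily large, so \eqref{f:series}
holds.

The operator $[A]\ell-1$ is nilpotent on $G(P)$, so we may substitute
$u=\ell$. As $\lambda_{-\ell}(N)=0$, this gives (1).

For (2), formula \eqref{f:series} computes all the $\cM^\zeta(Y_j)$ from
$\Pi^\zeta$, one power of $z-1$ at a time. Conversely, the first $r$ of
them give $\Pi^\zeta/u$ modulo $(z-1)^r$. This determines $\Pi^\zeta/u$,
which is a polynomial in $z$ of degree less than $r$.
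\end{proof}

\subsection{The class on the singular locus}

The map $G(S)\to G(P)$ need not be injective. The class on $S$ is
recovered by using the generic systems one stratum at a time.

Let $S'\subset Z\times\PP(V)$ and $\fM'$ be the set and the class
attached to $N'=V^\vee\otimes A|_Z$. Partition $Z$ into nonsingular
locally closed subvarieties $B^\circ$ over which $S'$ is a projective
subbundle, possibly empty. For each of them, resolve the closure of the
graph of the map to the Grassmannian. This gives a nonsingular
$B\supset B^\circ$, proper over $Z$, over which the subbundle extends to
a subbundle $S_B\subset B\times\PP(V)$. There is a proper map
$\nu_B:S_B\to S'$.

Write $K\mapsto K_B$ for restriction over $B^\circ$ followed by extension
by zero over $B$. Let $\cM^\zeta_B(Y_j)\in G(B)$ be given by the formula
of Definition~\ref{d:class}, applied to $\cV(Y_j)_B$.

\begin{proposition}\label{p:onS}
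With $z=[A]\ell$, the class
$(1+yz)^m\sum_{j=1}^mw_j(z)\,p^*\cM^\zeta_B(Y_j)$ on $B\times\PP(V)$ comes
from a unique $\fM_B\in G(S_B)$. The class $\fM^\zeta\in G(S)$ is the
unique solution of
\[
\lambda_{y\ell}(N'/N)\,\rho^*\fM^\zeta=
\Bigl(\sum_B\nu_{B*}\fM_B\Bigr)\Big|_{\rho^{-1}(S)}.
\]
\end{proposition}

\begin{proof}
Define $\fM_B$ by \eqref{f:def}, applied to $\hV'_B$. The functor
$K\mapsto K_B$ commutes with $\R^\vee$ and with restriction to
$\PP(V_j)$. Since $B$ is nonsingular, Lemma~\ref{l:rules}(2) and
\eqref{f:push} give \eqref{f:moments} for $\fM_B$ and $\cM_B^\zeta(Y_j)$.
The last part of the proof of Lemma~\ref{l:equal} gives the stated image.
It determines $\fM_B$, because push-forward from a projective subbundle
is injective on $G$.

Additivity and proper covariance give $\fM'=\sum_B\nu_{B*}\fM_B$. We have
$S'\cap P^\circ=\rho^{-1}(S)$. Over $P^\circ$, both $\R'\Q_N$ and
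$\R'\Q_{N'}$ are the constant complex. By \eqref{f:difference}, $\hV'$
and the pull-back of $\hV$ have the same Grothendieck class over
$P^\circ$, hence also over $\rho^{-1}(S)$. Lemma~\ref{l:rules}(1) gives
the equation. Its solution is unique, since $\rho^*$ is an isomorphism.
\end{proof}

\subsection{Chern classes}\label{ss:chern}

We now use rational Borel--Moore homology. The class
$\tau\sum_\zeta\DR^\zeta(K)$ has no pole at $y=-1$. Its value there is
MacPherson's class $c_*$ of the stalkwise Euler characteristic of $K$
\cite[Proposition~5.21]{Sc3}. Under $\tau$, a line bundle with first
Chern class $\alpha$ acts as $e^{(1+y)\alpha}$. For smooth $f$, the
Verdier--Riemann--Roch theorem gives
\[
\tau\bigl(\lambda_y(\Omega_f)f^*\gamma\bigr)=T_y^*(T_f)\cap f^*\tau(\gamma),
\]
where the Hirzebruch class $T_y^*$ is invertible and $T^*_{-1}=c$.
Applied to $\pi$, this shows that $\tau\sum_\zeta\cM^\zeta(Z)$ has a
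value $\mathsf m(Z)$ at $y=-1$. For a local complete intersection,
$\mathsf m(Z)$ maps to $c^{FJ}(Z)-c^{SM}(Z)$, by
Proposition~\ref{p:virtual}.

Let $\nu$ be the function on $S$ whose value is the reduced Euler
characteristic of the Milnor fibre of a local equation $\sum\xi_if_i$.
By Theorem~\ref{t:radon}, the Euler characteristic of $\hV$ is
$\varpi^*\nu$ minus the function $\nu$ on the zero section. The Gysin
restrictions of their classes to the zero section are
$c(\cO(1))\cap c_*(\nu)$ and $c_1(\cO(1))\cap c_*(\nu)$. Hence
\begin{equation}\label{f:PP}
\Bigl(\tau\sum_\zeta\fM^\zeta\Bigr)\Big|_{y=-1}=c(\cO(1))^{-1}\cap c_*(\nu).
\end{equation}
Up to the sign $(-1)^{n-r}$, this is the Parusi\'nski--Pragacz class
\cite{PP} used in \cite{CCMS}.

\begin{corollary}\label{c:chern}
Put $H=c_1(\cO(1))-c_1(A)$. In the rational homology of $P$,
\[
c(\cO(1))^{-1}\cap c_*(\nu)=c\bigl(N^\vee\otimes\cO(1)\bigr)
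\sum_{j\geq1}\frac{H^{j-1}}{(1+H)^{j+1}}\cap p^*\mathsf m(Y_j).
\]
\end{corollary}

\begin{proof}
In \eqref{f:main} write $\lambda_{y\ell}(N)=(1+y)\lambda_y(\Omega_p)$,
sum over $\zeta$ and apply $\tau$. For $z=e^{-(1+y)H}$, the quotients
$(1-z)/(1+y)$ and $(1+yz)/(1+y)$ take the values $H$ and $1+H$ at
$y=-1$. So $(1+y)w_j(z)$ takes the value $H^{j-1}(1+H)^{-j-1}$. Finally
$c(T_p)=c(N^\vee\otimes\cO(1))$.
\end{proof}

\begin{example}[A quadruple line]
Let $Z=\{x_0^2=x_1^2=0\}\subset\PP^3$, with $A=\cO(2)$ and $m=r=2$. Its
support is a line $\Lambda$, with hyperplane class $\eta$. The surface
$Y_1$ is a pair of planes and $Y_2=Z$. Directly from the definitions,
\[
\mathsf m(Y_1)=-[\Lambda],\qquad
\mathsf m(Y_2)=4[\Lambda]-([\Lambda]+2[pt])=(3-2\eta)\cap[\Lambda].
\]
On $S=\Lambda\times\PP^1$, Corollary~\ref{c:chern} gives $-1+3H-2\eta H$.

For a check, $\nu$ equals $1$ on the two lines $\xi_1\xi_2=0$ of pinch
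points, and $-1$ elsewhere. So $c_*(\nu)=(1+2\eta)(-1+2H)$. Division by
$c(\cO(1))=1+H+2\eta$ gives the same class.
\end{example}

\begin{example}[The correction term]
Let $Z$ be a nonsingular curve in a projective surface, so that
$\Pi^\zeta=0$. The curve $Y_1$ is the union of $Z$ and a residual curve.
They meet in a set $D$ of nodes, with $\cO_Z(D)=A\otimes N^{-1}$. At
$z=1$ we have $\lambda_{-u}(N)=[\cO_D]$, and \eqref{f:series} gives
$\cM^1(Y_1)=y[\cO_D]$. This agrees with the vanishing cohomology of a
node, which is a line of type $(1,1)$ in degree one.
\end{example}

\section{Isolated singularities}

\subsection{Independence of the embedding}

\begin{lemma}\label{l:invariance}
Let $Z\subset M$ and $Z'\subset M'$ be local complete intersections of
codimensions $r$ and $r'$, and let $Z'\to Z$ be \'etale. Then
$S'\simeq S\times_ZZ'$, compatibly with $\cO(1)$, and
$(-y)^{1-r'}\fM^\zeta(Z')$ is the pull-back of $(-y)^{1-r}\fM^\zeta(Z)$.
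\end{lemma}

\begin{proof}
Embed $Z'$ in $M'\times M$ and use the two projections. This reduces us
to the case where $Z'\to Z$ is induced by a smooth map $M'\to M$. Locally
$Z'$ is then defined by equations $f$ of $Z$ together with $r'-r$
relative \'etale coordinates $f'$. Thus
$\mathrm{Def}'=\{f=tv,\ f'=tv'\}$ is \'etale over
$\mathrm{Def}\times\A^{r'-r}$, and $\mathrm{Def}'\to\mathrm{Def}$ is
smooth. Hence $\cV'=\varphi_t\Q_{\mathrm{Def}'}$ is the pull-back of
$\cV$ by $N'\to N$.

The pull-back of $N^\vee$ is a subbundle of $N'^\vee$, and the local
equations show that this inclusion identifies $S\times_ZZ'$ with $S'$.
Let $K'$ be the pull-back of $\hV\langle r'-r\rangle$ over $Z'$, regarded
as a complex on $L'$. Then $\varpi'_*K'=0$. Proper base change and
Theorem~\ref{t:radon} give $\R'^\vee K'\simeq\cV'\langle r'-1\rangle$. By
Lemma~\ref{l:inversion}, $\hV'\simeq K'$.
\end{proof}

\subsection{A local theorem}

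Let $x$ be an isolated singular point of a complete intersection
$Z=\{f_1=\dots=f_r=0\}$, of corank $c$. Shrink $M$ so that
$\Sigma=\{x\}$. Then $S$ is a linear subspace $\PP^{c-1}$ of $\PP^{r-1}$.

Let $f^{(k)}$ consist of $r-k$ general linear combinations of the $f_i$.
For general $v\in\C^{r-k}$, let $F_k$ be the Milnor fibre at $x$ of the
smoothing $f^{(k)}=tv$. It is a bouquet of $\mu_k$ spheres of dimension
$n-r+k$ \cite{Ha}. Put
\[
\chi_k^\zeta(y)=\sum_i\dim\gr_F^i\widetilde H^{n-r+k}(F_k,\C)_\zeta\,(-y)^i.
\]
These polynomials record the spectrum of $Z(f^{(k)})$ in the sense of
\cite{DMS}, and $\sum_\zeta\chi_k^\zeta(-1)=\mu_k$.

\begin{theorem}[The local class and spectra]\label{t:local}
In $G(\PP^{c-1})$,
\begin{equation}\label{f:local}
\frac{(-1)^{n-r}}{(-y)^{r-1}}\,\fM^\zeta=\chi_0^\zeta\,[\cO_{pt}]
+(1+y)\ell\sum_{k=1}^{c-1}y^{-k}\chi_k^\zeta\,(1+y\ell)^{k-1}[\cO_{\PP^k}].
\end{equation}
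This class determines $\chi_0^\zeta,\dots,\chi_{c-1}^\zeta$, and these
polynomials depend only on the analytic germ $(Z,x)$. Moreover, let
$v\in\C^r$ be general, $h=\sum\xi_if_i/\sum\xi_iv_i$, and let
$\A^{c-1}\subset S$ be the open set $\sum\xi_iv_i\neq0$. There are
isomorphisms of mixed Hodge structures, compatible with $T$,
\[
H_c^{i+2r-2}(\A^{c-1},\varphi_h\Q)\simeq\widetilde H^i(F_0,\Q)(1-r).
\]
\end{theorem}

\begin{proof}
Take $A=\cO_M$ and $V=\C^r$, so that $z=\ell$ and $Y_{r-k}=Z(f^{(k)})$.
Theorem~\ref{t:pencil}, applied with constant sections, gives
$\cM^\zeta(Y_{r-k})=(-1)^{n-r+k}\chi_k^\zeta$. For $k\geq c$ a general
linear subspace of codimension $k$ misses $S$, and this class is zero.

Insert these values in Lemma~\ref{l:equal}. Use
$(1-\ell)^{r-1-k}=[\cO_{\PP^k}]$, and note that $\ell$ acts trivially on
$[\cO_{pt}]$. We obtain \eqref{f:local} in $G(\PP^{r-1})$, into which
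$G(\PP^{c-1})$ injects. The polynomials are recovered from the class by
\eqref{f:moments}.

Two analytically isomorphic algebraic germs have a common \'etale
neighbourhood \cite[Corollary~2.6]{Ar}. By Lemma~\ref{l:invariance} they
give the same left side in \eqref{f:local}, hence the same polynomials.
The last assertion is the isomorphism of Theorem~\ref{t:pencil} over the
point $x$.
\end{proof}

Every analytic isolated complete intersection singularity has an
algebraic model, by finite determinacy, so the theorem applies to all of
them. Sum \eqref{f:local} over $\zeta$, apply $\tau$ and set $y=-1$. By
\eqref{f:PP} the result is \eqref{f:old}, which holds integrally because
the homology of $\PP^{c-1}$ has no torsion.

\begin{example}
Let $f=(x_1^2,x_2^2)$ on $\C^2$. The fibre $F_0$ consists of four points,
exchanged in pairs by the monodromy. So $\chi_0^1=1$ and
$\chi_0^{-1}=2$. The curve $Y_1$ is a node, so $\chi_1^1=-y$ and
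$\chi_1^{-1}=0$. Formula \eqref{f:local} gives
\[
\fM^{1}=y(1+y)\ell-y[\cO_{pt}],\qquad\fM^{-1}=-2y[\cO_{pt}].
\]
This refines the class $-[\PP^1]+3[pt]$ found in \cite{CCMS}.

The same classes can be read from
$h=(\xi_1x_1^2+\xi_2x_2^2)/(\xi_1+\xi_2)$. The eigenvalue $-1$ occurs only
at the two pinch points, in degree two and with type $(1,1)$. This gives
$-2y[\cO_{pt}]$. The eigenvalue $1$ occurs in degree one and with type
$(1,1)$, as the sign local system of the double cover branched at those
points. The anti-invariant parts of the direct images of $\cO$ and
$\Omega^1$ are both $\cO(-1)$. After removing the pole of $h$, this gives
$y\bigl((1+y)\ell-[\cO_{pt}]\bigr)$.
\end{example}

\subsection{The affine Cayley hypersurface}\label{ss:affine}

Let $Z$ be defined by global functions $f_1,\dots,f_r$, with arbitrary
singularities. The classes of \cite{DMO} are built from the
specialization along $Z$. Their Remark~1.2 asks for a relation with the
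classes of $g=\sum\xi_if_i$ on $M\times(\A^r\setminus\{0\})$. On the
level of complexes the relation is Theorem~\ref{t:radon}. On the level of
classes, the two are values of one polynomial.

\begin{corollary}
Form $\Pi^\zeta$ over the base $\Sigma$. Then $\DR^\zeta(\varphi_g\Q)$ is
the pull-back to $\Sigma\times(\A^r\setminus\{0\})$ of
\[
\Pi^\zeta(1)=(1+y)^r\cM^\zeta(Y_1),
\]
whereas
\[
d^\zeta(\cV)=(-1)^ry\,\Pi^\zeta(-1/y)=(1+y)^r\cM^\zeta(Z).
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{t:radon}, $\DR^\zeta(\varphi_g\Q)$ is the pull-back of
$\Pi^\zeta(\ell)$ to the complement of the zero section of $L$, where
$\ell$ becomes $1$. The value $\Pi^\zeta(1)$ is obtained by setting $z=1$
in Lemma~\ref{l:equal}. The second formula is Lemma~\ref{l:value}
together with Definition~\ref{d:class}.
\end{proof}

Thus the class of the affine hypersurface retains only the class of one
general equation, and it does not determine the class of $Z$. For the
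germs $(x_1^2+x_2^2,\,x_1^k)$ with $k\geq2$, the curve $Y_1$ is always a
node, while $\mu_0=2k-1$. The projective hypersurface retains the classes
of all of $Y_1,\dots,Y_r$.

\end{document}
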